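\documentclass{elsarticle}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\begin{frontmatter}
\title{The Subpolynomial Gy\'arf\'as-Sumner Conjecture for Ordered Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture, stated by Tomon, that ordered graphs on $n$ vertices with bounded clique number and no induced copy of a fixed ordered forest have chromatic number $n^{o(1)}$. It fails for one ordering of the three-edge path. We also prove it for every forest that can be taken apart by cuts crossing at most one edge, which settles all forests with at most three edges.
\end{abstract}
\end{frontmatter}

An \emph{ordered graph} is a graph with a linear order on its vertices. A \emph{copy} of an ordered graph $F$ in $G$ is an induced subgraph isomorphic to $F$ by an increasing map, and $G$ is \emph{$F$-free} if there is none. We write $|G|$ for the number of vertices of $G$ and $\chi(G)$ for its chromatic number. Two disjoint vertex sets are \emph{anticomplete} if no edge joins them. Logarithms are in base two. The Gy\'arf\'as-Sumner conjecture~\cite{Gya75,Sum81} says that unordered graphs excluding a clique and an induced forest have bounded chromatic number. Nguyen, Scott and Seymour~\cite{NSS} proved that such graphs on $n$ vertices have chromatic number $n^{o(1)}$, and Bierbaumer and Buci\'c~\cite{BB} lowered this to a power of $\log n$. Tomon~\cite{TomDeg} extended the bound $n^{o(1)}$ to all degree-bounded classes. For ordered forests, shift graphs rule out a constant bound. The following relaxation was put forward in~\cite{TomGeo}.

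\begin{conjecture}[\cite{TomGeo}]\label{conj}
For every ordered forest $F$ and every $k$, the $F$-free ordered graphs with $n$ vertices and clique number at most $k$ have chromatic number $n^{o(1)}$.
\end{conjecture}

This does not follow from~\cite{TomDeg}, since every bipartite graph can be ordered with no monotone path on three vertices. Tomon~\cite{TomGeo} constructed triangle-free ordered graphs that exclude a three-edge path and have almost polynomial chromatic number, and left the conjecture open. More is known when the complement of $F$ is excluded too. Bousquet, Lagoutte and Thomass\'e~\cite{BLT} found a complete or anticomplete pair of linear size in unordered graphs with no long induced path or antipath, and deduced the Erd\H{o}s-Hajnal property. Pach and Tomon~\cite{PT} obtained this property for monotone paths and their complements. Scott, Seymour and Spirkl~\cite{SSS} found complete or anticomplete pairs of size $n^{1-o(1)}$ when any ordered forest and its complement are excluded.

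We show that Conjecture~\ref{conj} is false, and we locate its smallest counterexample. Let $Z_4$ be the ordered path on $1<2<3<4$ with edges $13,14,24$, which is the complement of the monotone path. We construct triangle-free $Z_4$-free graphs with $\chi\geq n^{1/21}$ (Theorem~\ref{four}). For a path on six vertices the exponent rises to $1/3-o(1)$ (Theorem~\ref{six}). In the other direction, we prove the conjecture for a class of forests that contains every $Z_4$-free forest with at most three edges (Theorems~\ref{positive} and~\ref{three}).

We start with this class. A \emph{cut} of an ordered graph is a partition of its vertices into nonempty sets $A,B$ such that all of $A$ precedes all of $B$. An ordered forest is \emph{separable} if it has one vertex, or if it has a cut crossed by at most one edge whose two sides induce separable forests. Monotone paths are separable, and every forest has a separable ordering. Ordered matchings are separable too; for them, a constant bound on $\chi$ has been announced by Bria\'nski, Davies and Walczak.

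Our proof shares one step with that of~\cite{BLT}, which builds on Gy\'arf\'as' path argument~\cite{Gya87}: when a large anticomplete pair appears, we recurse on both sides of the pair. The recursion goes back to~\cite{APPRS,FP}. To reach stable sets of almost linear size, we use pairs that cover almost every vertex. Given an integer $n\geq 2$, we set
\[
\ell=\lceil\log n\rceil+1 \qquad\text{and}\qquad q=2^{\sqrt{\log n}}.
\]

\begin{lemma}\label{recursion}
Let $0<\gamma\leq 1$ and let $G$ be a graph with at most $n$ vertices. Assume that every set $U$ of at least two vertices contains one of the following:
\begin{itemize}
\item A stable set of size at least $\gamma|U|$.
\item Anticomplete sets $X,Y$, each of size at most $\lceil |U|/2\rceil$, with $|X|+|Y|\geq (1-\frac1{2\ell})|U|$.
\end{itemize}
Then $G$ has a stable set of size at least $\gamma|G|/2$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that every set $U$ of size at most $2^i$ contains a stable set of size at least $\gamma(1-\frac1{2\ell})^i|U|$. This is clear if $|U|\leq 1$ or if the first item holds. Otherwise $|X|,|Y|\leq 2^{i-1}$, and we take the union of the stable sets found in $X$ and in $Y$. The case $i=\ell$ gives the lemma, as $(1-\frac1{2\ell})^\ell\geq 1/2$.
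\end{proof}

To carry out the induction on the forest, we ask for more than a copy. When $G$ comes with $m$ proper colorings, each using any number of colors, a subgraph is \emph{rainbow} if each of the $m$ colorings is injective on it.

\begin{lemma}\label{key}
For every separable tree $T$ and all $k\geq 1$ and $m\geq 0$, there is $C$ with the following property. Let $n\geq 2$, and let $G$ be an ordered graph with at most $n$ vertices and clique number at most $k$, given with $m$ proper colorings. Then $G$ contains one of the following:
\begin{itemize}
\item A rainbow copy of $T$.
\item A stable set of size at least $|G|/q^{C}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=|T|$. We use induction on $t+k$, for all $m$ at once. The cases $t=1$ and $k=1$ are trivial. Otherwise $T$ consists of a separable tree $T_1$, followed by a separable tree $T_2$, and one edge between them. We call the ends of this edge the \emph{roots} of $T_1$ and $T_2$.

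We write $a\gtrsim b$ if $a\geq b/q^c$ for some $c$ depending only on $T,k,m$. Let $J=\lceil\sqrt{\log n}\,\rceil$. Since $q\geq 2$, $J\leq\ell\leq q^2$ and $(2t)^J\leq q^{2\log (2t)}$, this notation absorbs constants and the factors $J$, $\ell$ and $(2t)^J$.

Assume that $G$ has no rainbow copy of $T$. Neighborhoods have clique number at most $k-1$, so the induction hypothesis gives:
\begin{equation}\label{nbr}
\text{every subset $X$ of the neighborhood of a vertex contains a stable set of size $\gtrsim |X|$.}
\end{equation}
Let $U$ be a set of $u\geq 2$ vertices, and take a maximum matching between its first $\lceil u/2\rceil$ vertices and the others. If this matching has at most $u/(4\ell)$ edges, deleting its vertices leaves a pair as in the second item of Lemma~\ref{recursion}. By that lemma, it is thus enough to assume that the matching has more than $u/(4\ell)$ edges, and to find in $U$ a stable set of size $\gtrsim u$.

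\medskip
\emph{Separating the colors.} For each of the $m$ colorings, mark each color ``left'' or ``right'', uniformly and independently. Keep an edge of the matching if all the colors of its first end are marked left and all those of its second end are marked right. As the colorings are proper, this has probability $4^{-m}$. So we can fix a submatching $M_0$ of size $\mu\gtrsim u$ whose two sides share no color in any coloring.

\medskip
\emph{Controlling the degrees.} For $M\subseteq M_0$, let $G_M$ be the bipartite graph formed by all the edges of $G$ between the first ends and the second ends of $M$. Suppose that $G_{M_i}$ has maximum degree at most $n/2^i$, as is the case for $i=0$. If fewer than $\mu/(2\ell)$ of its vertices have degree more than $n/2^{i+1}$, we obtain $M_{i+1}$ by removing the edges of $M_i$ that contain them. This cannot happen $\ell$ times in a row, since $M_\ell$ would be nonempty and $n/2^\ell<1$.

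We therefore reach a matching $M$ and a real $D\geq 1$ such that $G_M$ has maximum degree at most $D$, and has at least $\mu/(2\ell)$ vertices of degree more than $D/2$. In particular it has at least $\mu D/(8\ell)$ edges. Let $A$ and $B$ be its sides, with $A$ before $B$. For $s\in B$, let $N_A(s)$ be the set of neighbors of $s$ in $A$, which is nonempty. Put $\theta_0=D/(16\ell)$ and $B_1=\{s\in B: |N_A(s)|\geq\theta_0\}$. At most $\mu D/(16\ell)$ edges of $G_M$ meet $B\setminus B_1$, so $|B_1|\geq\mu/(16\ell)$.

\medskip
\emph{A new coloring on the right.} We use ball growing, as in~\cite{Awe85}, followed by a random sample that isolates one element of each ball. Sampling for unique neighbors is also used in~\cite{TomDeg}. For $j\geq 0$ and $s\in B$, let
\[
\theta_j=\theta_0/(2t)^j \qquad\text{and}\qquad R_j(s)=\{w\in B: |N_A(s)\cap N_A(w)|\geq\theta_j\}.
\]
If $s\in B_1$, then $s\in R_0(s)\subseteq R_1(s)\subseteq\cdots$. Since $q^J\geq n$, some $j<J$ satisfies $|R_{j+1}(s)|\leq q|R_j(s)|$. By the pigeonhole principle, we can fix $j<J$, a power of two $b$, and a set $B_2\subseteq B_1$ of size at least $|B_1|/(J\ell)$ such that
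\[
|R_{j+1}(s)|\leq b\quad\text{and}\quad |R_j(s)|\geq b/(2q)\qquad\text{for every } s\in B_2.
\]
Note that $\theta_j\gtrsim D$.

Form $W\subseteq B$ by taking each vertex independently with probability $1/(2b)$. For each $w\in W$, choose $a_w\in N_A(w)$ uniformly. Keep $s\in B_2$ if $W\cap R_{j+1}(s)$ consists of a single vertex $\varphi(s)$, this vertex lies in $R_j(s)$, and $s$ is adjacent to $a_{\varphi(s)}$. This has probability at least
\[
\frac b{2q}\cdot\frac1{2b}\cdot\Bigl(1-\frac1{2b}\Bigr)^{b}\cdot\frac{\theta_j}D\ \geq\ \frac{\theta_j}{8qD}\ \gtrsim\ 1.
\]
Fix an outcome in which $\gtrsim u$ vertices are kept. Each class $\varphi^{-1}(w)$ lies in the neighborhood of $a_w$, and we shrink it to a stable set using~\eqref{nbr}. This leaves a set $B_3$ of size $\gtrsim u$ on which $\varphi$ is a proper coloring.

Take a maximal family $\mathcal K$ of disjoint copies of $T_2$ in $B_3$ that are rainbow for the $m$ given colorings and for $\varphi$. If they cover at most half of $B_3$, the induction hypothesis for $(T_2,k,m+1)$ gives a stable set of size $\gtrsim u$ among the other vertices, and we are done. So assume that $|\mathcal K|\geq |B_3|/(2t)$.

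Say that $a\in A$ is \emph{private} to $K\in\mathcal K$ if the root $s$ of $K$ is the unique neighbor of $a$ in $K$. The root has at least $\theta_j$ neighbors in $N_A(\varphi(s))$. Any other vertex $z$ of $K$ satisfies $\varphi(z)\neq\varphi(s)$, hence $\varphi(s)\notin R_{j+1}(z)$. Thus $z$ has fewer than $\theta_j/(2t)$ neighbors in $N_A(\varphi(s))$. It follows that at least $\theta_j/2$ vertices are private to $K$. In total, there are $\gtrsim uD$ pairs $(a,K)$ with $a$ private to $K$.

\medskip
\emph{A new coloring on the left.} Select each member of $\mathcal K$ independently with probability $1/(2D)$. Keep $a\in A$ if it has neighbors in exactly one selected copy $\psi(a)$, and is private to that copy. A vertex of $A$ has neighbors in at most $D$ members of $\mathcal K$. So if $a$ is private to $K$, then $a$ is kept with $\psi(a)=K$ with probability at least $1/(4D)$. For fixed $a$ these events are disjoint, and hence some outcome keeps $\gtrsim u$ vertices. Each class $\psi^{-1}(K)$ lies in the neighborhood of the root of $K$. By~\eqref{nbr} again, we obtain a set $A_1$ of size $\gtrsim u$ on which $\psi$ is a proper coloring.

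Suppose that $A_1$ contains a copy $K'$ of $T_1$ that is rainbow for the $m$ given colorings and for $\psi$. Let $a$ be its root and $K=\psi(a)$. Every other vertex $a'$ of $K'$ has $\psi(a')\neq K$, so it has no neighbor in $K$. The only edge between $K'$ and $K$ therefore joins their roots. Moreover $K'$ precedes $K$, and they share no color in the $m$ given colorings. Together they form a rainbow copy of $T$, a contradiction. So there is no such $K'$, and the induction hypothesis for $(T_1,k,m+1)$ gives a stable set of size $\gtrsim u$ in $A_1$.
\end{proof}

\begin{theorem}\label{positive}
For every separable forest $F$ and every $k$, there is $C$ such that every $F$-free ordered graph with $n\geq 2$ vertices and clique number at most $k$ has chromatic number at most $2^{C\sqrt{\log n}}$.
\end{theorem}

\begin{proof}
We first check that some separable tree contains a copy of $F$. If $|F|>1$, take a cut as in the definition. By induction, its sides have copies in separable trees $T_1$ and $T_2$, and we place $T_1$ before $T_2$. If an edge crosses the cut, we add the corresponding edge. If not, we insert between $T_1$ and $T_2$ a new vertex with one neighbor in each.

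By Lemma~\ref{key} with $m=0$, there is now $C'$ such that every set $U$ of vertices of our graph contains a stable set of size at least $|U|/q^{C'}$. Removing such sets one after the other exhausts the graph in at most $q^{C'}\ln n+1$ steps.
\end{proof}

We now turn to the counterexamples. The argument above does not apply to $Z_4$, because each of its cuts is crossed by two edges with a common end. We build graphs in which the other ends of two such edges are so alike that they must share a further neighbor.

Let $L\geq 1$. The vertices of $\Gamma_L$ are the pairs $v=(x,y)$ with $x\in\{0,1,2\}^L$ and $y\in\{1,2\}^L$. We write $x_j(v)$ and $y_j(v)$ for their coordinates, $x_{<j}$ for $(x_1,\dots,x_{j-1})$, and similarly $x_{\leq j}$, $y_{>j}$ and $y_{\geq j}$. Two vertices $(x,y)$ and $(x',y')$ are joined by an edge of \emph{level} $j$ if the following three conditions hold:
\begin{itemize}
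\item The first position where $x$ and $x'$ differ is $j$.
\item The last position where $y$ and $y'$ differ is $j$.
\item $\{x_j,x'_j\}=\{1,2\}$.
\end{itemize}
We order the vertices lexicographically by $x$, breaking ties arbitrarily. Thus a vertex lying between the ends of an edge of level $j$ has the same $x_{<j}$ as they do, and has $x_j\in\{1,2\}$. The \emph{context} of $(x,y)$ at position $j$ is the pair $(x_{<j},y_{>j})$.

\begin{lemma}\label{triangle}
The graph $\Gamma_L$ is triangle-free.
\end{lemma}

\begin{proof}
In a triangle, take an edge of minimum level $j$. The third vertex differs in $x_j$ from one of its ends, so a second edge has level $j$. The same argument with $y$ shows that the maximum level also occurs twice. Hence all three edges have level $j$. The three vertices then have distinct values of $x_j$ in $\{1,2\}$, which is impossible.
\end{proof}

Let $H_L$ be the subgraph of $\Gamma_L$ induced by the vertices with $x_j\in\{0,y_j\}$ for every $j$. In other words, $x$ is obtained from $y$ by erasing some coordinates. This graph has $4^L$ vertices.

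\begin{lemma}\label{free}
The ordered graph $H_L$ is $Z_4$-free.
\end{lemma}

\begin{proof}
We use the following property of $H_L$:
\begin{equation}\label{between}
\text{if $uv$ has level $j$, $w$ lies between $u$ and $v$, and $y_{\geq j}(w)=y_{\geq j}(v)$, then $uw$ is an edge.}
\end{equation}
Here $u$ may come before or after $v$. To prove it, note that $x_j(w)\neq 0$, so $x_j(w)=y_j(w)=y_j(v)=x_j(v)$. Thus $w$ and $v$ agree on $x_{\leq j}$ and on $y_{\geq j}$, and $uw$ is an edge of level $j$.

Let $a<b<c<d$ be such that $ac$, $ad$ and $bd$ are edges. We show that $bc$ is an edge. Let $i$ be the level of $ad$. The four vertices agree on $x_{<i}$, and $1=x_i(a)\leq x_i(b)\leq x_i(c)\leq x_i(d)=2$.
\begin{itemize}
\item If $x_i(b)=1$ and $x_i(c)=2$, the three edges have level $i$, so the four vertices agree on $y_{>i}$. As $y_i(b)=1$ and $y_i(c)=2$, the pair $bc$ is an edge of level $i$.
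\item If $x_i(b)=x_i(c)=2$, then $ac$ has level $i$, so $y_{>i}(c)=y_{>i}(d)$. The level of $bd$ is more than $i$, and we apply~\eqref{between} with $(u,v,w)=(b,d,c)$.
\item If $x_i(b)=x_i(c)=1$, then $bd$ has level $i$, so $y_{>i}(b)=y_{>i}(a)$. The level of $ac$ is more than $i$, and we apply~\eqref{between} with $(u,v,w)=(c,a,b)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{stable}
Every stable set of $H_L$ has size at most $14^{L/2}$.
\end{lemma}

\begin{proof}
Let $S$ be a stable set. Two vertices of $H_L$ with the same context at $j$, one with $x_j=1$ and one with $x_j=2$, are adjacent. So for every $j$ and every context we can fix a value $f_j=f_j(x_{<j},y_{>j})\in\{1,2\}$ such that no vertex of $S$ with this context has $x_j=f_j$. We define two probability distributions on the vertices of $H_L$.

To sample from $P$, choose $y$ uniformly, and then treat $j=1,\dots,L$ in this order. If $y_j=f_j$, set $x_j=0$. Otherwise choose $x_j$ uniformly in $\{0,y_j\}$.

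To sample from $Q$, choose the $x_j$ independently, equal to $0,1,2$ with probabilities $3/7,2/7,2/7$, and then treat $j=L,\dots,1$ in this order. If $x_j\neq0$, set $y_j=x_j$. Otherwise set $y_j=f_j$ with probability $1/3$, and $y_j=3-f_j$ with probability $2/3$.

In both procedures, the context at $j$ is known when $f_j$ is needed. For $v\in S$, each of $P(v)$ and $Q(v)$ is a product of one factor per position, as follows.
\[
\begin{array}{c|ccc}
 & x_j=0,\ y_j=f_j & x_j=0,\ y_j\neq f_j & x_j=y_j\neq f_j\\ \hline
P & 1/2 & 1/4 & 1/4\\
Q & 1/7 & 2/7 & 2/7
\end{array}
\]
The remaining case $x_j=y_j=f_j$ does not occur in $S$. Hence $P(v)Q(v)=14^{-L}$ for every $v\in S$, and
\[
|S|\cdot 14^{-L/2}=\sum_{v\in S}\sqrt{P(v)Q(v)}\leq\sum_{v\in S}\frac{P(v)+Q(v)}2\leq 1.\qedhere
\]
\end{proof}

\begin{theorem}\label{four}
For every $L\geq 1$, there is a triangle-free $Z_4$-free ordered graph with $n=4^L$ vertices and chromatic number at least $n^{1/21}$. In particular, Conjecture~\ref{conj} is false.
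\end{theorem}

\begin{proof}
By Lemmas~\ref{triangle} and~\ref{free}, $H_L$ is triangle-free and $Z_4$-free. Lemma~\ref{stable} gives $\chi(H_L)\geq 4^L/14^{L/2}=(8/7)^{L/2}$. This is at least $n^{1/21}$, since $n=16^{L/2}$ and $(8/7)^{21}>16$.
\end{proof}

Another part of $\Gamma_L$ gives a better exponent for a longer path. Let $Z_6$ be the ordered path on $1<\dots<6$ with edges $14,15,25,26,36$. The last step of the next proof, in which we count stable sets and take a random induced subgraph, is the method of~\cite{MV}.

\begin{theorem}\label{six}
For infinitely many $n$, there is a triangle-free $Z_6$-free ordered graph with $n$ vertices and chromatic number $\Omega((n/\log n)^{1/3})$.
\end{theorem}

\begin{proof}
Let $H'_L$ be the subgraph of $\Gamma_L$ induced by the $4^L$ vertices with $x\in\{1,2\}^L$. It is triangle-free. Suppose that $v_1<\dots<v_6$ is a copy of $Z_6$ in $H'_L$, and let $j$ be the level of $v_2v_5$. Then $x_j(v_4)=2$ or $x_j(v_3)=1$.

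In the first case, $v_4$ and $v_5$ agree on $x_{\leq j}$. The level $i$ of $v_1v_5$ is at most $j$, because $v_2$ lies between its ends. So $v_1v_4$ also has level $i$. Both $v_4$ and $v_5$ agree with $v_1$ on $y_{>i}$ and differ from it on $y_i$, hence they agree with each other on $y_{\geq i}$. Then $v_2v_4$ is an edge of level $j$, a contradiction. In the second case, $v_2$ and $v_3$ agree on $x_{\leq j}$, and the same argument with the edges $v_2v_6$ and $v_3v_6$ shows that $v_3v_5$ is an edge. Thus $H'_L$ is $Z_6$-free.

A \emph{rule} assigns to every position $j$, and every context in $\{1,2\}^{L-1}$, one of the four conditions $x_j=1$, $x_j=2$, $y_j=1$, $y_j=2$. There are $2^\lambda$ rules, where $\lambda=L2^L$. A vertex \emph{obeys} a rule if at each position it satisfies the condition assigned to its context. In a stable set, any two vertices with the same context at $j$ agree on $x_j$ or on $y_j$. So all the vertices with that context agree on $x_j$, or they all agree on $y_j$. Hence for every stable set, some rule is obeyed by all its vertices.

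Fix a rule. Define $P$ by choosing $y$ uniformly and then $x_1,\dots,x_L$ in turn, where $x_j$ follows the rule if the rule prescribes it, and is uniform in $\{1,2\}$ otherwise. Define $Q$ likewise, choosing $x$ uniformly and then $y_L,\dots,y_1$. If $v$ obeys the rule, each position contributes $1/2$ to one of $P(v),Q(v)$ and $1/4$ to the other. As in Lemma~\ref{stable}, at most $8^{L/2}$ vertices obey the rule.

Now let $L$ be large, and keep each vertex independently with probability $L2^{-L/2}$. For a given rule, the expected number of kept vertices obeying it is at most $\lambda$. By Chernoff's bound, this number exceeds $6\lambda$ with probability at most $2^{-6\lambda}$. So with probability tending to $1$, every stable set of kept vertices has size at most $6\lambda$, and the number $n$ of kept vertices is within a factor two of $L2^{3L/2}$. They then induce a graph with chromatic number at least $2^{L/2}/12=\Omega((n/\log n)^{1/3})$.
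\end{proof}

Combining Theorems~\ref{positive} and~\ref{four}, we see that $Z_4$ is the unique smallest counterexample.

\begin{theorem}\label{three}
An ordered forest $F$ with at most three edges satisfies Conjecture~\ref{conj} if and only if it is $Z_4$-free.
\end{theorem}

\begin{proof}
If $F$ contains a copy of $Z_4$, the graphs of Theorem~\ref{four} are $F$-free. Assume now that $F$ is $Z_4$-free. By Theorem~\ref{positive}, it suffices to show that $F$ is separable. By induction, we only need a cut crossed by at most one edge when $|F|\geq2$.

Let $a$ be the first vertex of $F$ and $d$ the last. If one of them has degree at most one, we cut it off. Otherwise the edges of $F$ are exactly $ad$, $ac$ and $bd$, for some further distinct vertices $b$ and $c$. Since $F$ is $Z_4$-free, $c$ precedes $b$. The cut just after $c$ is then crossed only by $ad$.
\end{proof}

\end{document}
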